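\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{Assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rad}{\mathrm{Rad}}
\DeclareMathOperator{\dist}{dist}

\title{Second-Best Data-Driven Mechanism Design:\\ The Frontier between Incentives and Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine what post-allocation data can achieve when agents have unrestricted private tastes and rich private information about a common state. For every data technology with finitely many outcomes, including no data at all, we characterize up to universal constants the pairs $(\epsilon,\ell)$ such that some mechanism makes truth-telling an $\epsilon$-posterior equilibrium and loses at most $\ell$ in welfare. Lotteries and arbitrary contingent transfers are allowed. The frontier depends on the size of the externality that the data cannot verify, and on the minimax regret of an online learning problem built from the agents' unverifiable disagreements. A regularized VCG mechanism with side bets attains it. Exact incentives are compatible with a bounded loss if and only if all disagreements have unbiased estimators. With an atomless prior and generic payoffs, exact incentives force a constant lottery at every finite sample size. We apply the results to click data, product recommendations, and procurement.
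\end{abstract}

\section{Introduction}

\subsection{Motivation}

A platform that chooses what to show its users must learn two things from its advertisers: what they want, and what they know about the users. An advertiser who misreports what she knows changes the platform's assessment of everyone else's payoff. With transfers that depend only on reports, this generically rules out efficiency \citep{JM01}, and in ex-post equilibrium it rules out every nonconstant deterministic rule \citep{JMMZ06}.

\citet{BBD24} propose to settle transfers after data about the state have arrived. Their data-driven Vickrey--Clarke--Groves (VCG) mechanisms implement the efficient allocation when the data reveal the state, or when payoffs are affine and the state has an unbiased estimator. With a consistent estimator, the gain from lying vanishes as the sample grows.

These are sufficient conditions for one family of mechanisms to reach the first best. They leave open what a designer should do with the imperfect data she actually has. She could randomize, distort the allocation, or offer bets, and it is not clear how much incentive compatibility she can buy by giving up welfare. \citet{BBD24} list the trade-off between efficiency and incentives under randomized allocations among their open directions. We solve this second-best problem, instance by instance, up to universal constants.

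\subsection{Framework and Results}

Say that a mechanism has \emph{slack} $\epsilon$ if no agent who knows the others' truthful reports can gain more than $\epsilon$ by lying. Let $\ell^*(\epsilon)$ be the infimum of the worst-case welfare loss over such mechanisms.

Two posteriors are \emph{indistinguishable} if they predict the same distribution of data under every allocation. No contingent transfer can tell them apart, but moving from one to the other may still shift expected payoffs. Let $\beta$ be the largest such shift in the total payoff of all agents but one. Call the difference between two agents' shifts a \emph{disagreement}, and let $\delta$ be the size of the largest one. Finally, let $\Rad_T$ be the sequential Rademacher complexity of the disagreements. Within a factor of two, this is the $T$-period minimax regret of a learner who chooses allocations while an adversary chooses disagreements as payoff vectors.

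Our main result (Theorem~\ref{th:main} and Corollary~\ref{cor:online}) is that, up to universal constant factors in $\epsilon>0$ and $\ell$, slack $\epsilon$ and loss $\ell$ are jointly feasible if and only if
\begin{equation}\label{eq:frontier}
\beta\le \ell+\epsilon
\qquad\text{and}\qquad
\Rad_T\le \ell+\epsilon T\quad\text{for every }T\ge 0 .
\end{equation}
The constants do not depend on the number of agents, the number of allocations, the state space, the payoffs, or the data. The necessity part applies to all mechanisms, with no regularity condition and no bound on transfers.

For small $\epsilon$, the loss lies between constant multiples of $\delta^2/\epsilon$ and $(\delta^2/\epsilon)\log|X|$, where $X$ is the set of allocations. With two agents, two allocations and additive private tastes, we find the exact leading term, $\delta^2/(512\epsilon)$ (Proposition~\ref{prop:two}). In particular, the slack in the consistent-estimator theorem of \citet{BBD24} cannot be removed at a small cost in welfare. If $\delta>0$, however small, every exactly truthful mechanism has unbounded loss (Corollary~\ref{cor:exact}). For generic payoffs and an atomless prior, such a mechanism must use a constant lottery, even when tastes vary in an arbitrarily small set and signals are arbitrarily weak (Theorem~\ref{th:constant}).

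\subsection{Applications}

With $m$ observations of clicks and a capacity-constrained advertiser, the second-best loss at small slack is of order $1/(m^2\epsilon)$. In product recommendation without data, it is of order $k/\epsilon$, where $k$ is the Littlestone dimension of the catalog. In procurement, a single noisy inspection can take the loss under exact incentives from infinity to zero.

\subsection{Related Literature}

Our framework and solution concept come from \citet{BBD24}. Earlier mechanisms with contingent payments include those of \citet{RS88} and \citet{M04}. \citet{MP15} obtain approximate ex-post incentives for the efficient rule when agents are informationally small. These papers give conditions under which the first best is attainable. We characterize what is attainable when it is not.

The closest impossibility result is that of \citet{JMMZ06}. It concerns exact incentives, deterministic rules, generic payoffs and no data, and it needs much less richness in signals than we assume. Our lower bound rests on the same tension, namely that one allocation rule must respect the indifferences of two agents at once. We quantify this tension for each instance and match the bound with a mechanism. Our condition $\delta=0$ is a counterpart, with data, of the cardinal potentials of \citet{JMM08}. In single-agent problems, \citet{BBC24} study the revenue gained from incentive slack, and \citet{C26} studies the profit-maximizing elicitation of a stake together with a forecast.

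We borrow several tools. Scaling up a bet to elicit a belief goes back to \citet{CM88}, and \citet{MPZJ07} do so with scoring rules and continuous types. Weighting the bet by inverse allocation probabilities follows \citet{CKRS14}; \citet{BBD24} sketch a related lottery for click auctions. VCG with an entropy regularizer is due to \citet{HK12}. Building a smooth convex function as a supremum over martingales is the method of Burkholder and \citet{P75}; see \citet{FRS18} for its use in online learning. Sequential Rademacher complexity is due to \citet{RST15}. The main new step is to show that \emph{every} approximately truthful and approximately efficient mechanism gives rise to such a smooth function.

\subsection{Outline}

Sections~\ref{sec:model} and~\ref{sec:mech} describe the environment and the mechanisms. Section~\ref{sec:main} states the results, Section~\ref{sec:app} applies them, and Section~\ref{sec:conc} concludes. Longer proofs are in Appendix~\ref{app}.

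\section{Model}\label{sec:model}

\subsection{Set-up}

There are $n\ge2$ agents and a finite set $X$ of at least two allocations. The state $\omega$ lies in a compact metric space $\Omega$ and has a full-support prior $\pi^0$. We give $\Delta(\Omega)$ the Wasserstein distance $W_1$, under which it is compact. For $z\in\R^X$, write $\max z$ for its largest coordinate and $\|z\|=\max z-\min z$. The unit vector of allocation $x$ is $e_x$.

\paragraph{Payoffs.} Utility is quasi-linear. We identify a preference type $\theta_i\in\Theta_i$ with its payoff function $\theta_i:X\times\Omega\to\R$. All payoff functions are Lipschitz in $\omega$ with a common constant $L$. For a signed measure $\nu$, let $\theta_i[\nu]\in\R^X$ have coordinates $\int\theta_i(x,\omega)\,d\nu(\omega)$.

\begin{Assumption}[Unrestricted tastes]\label{as:pref}
If $\theta_i\in\Theta_i$ and $\alpha\in\R^X$, then the function $\theta_i+\alpha:(x,\omega)\mapsto\theta_i(x,\omega)+\alpha(x)$ is in $\Theta_i$.
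\end{Assumption}

The simplest case is that of \emph{additive tastes}, $\Theta_i=a_i+\R^X$ for a known function $a_i$. In general, the way payoffs depend on the state may be private too.

\paragraph{Information.} Agent $i$ has a private information type $s_i\in S_i$, which describes her signal and its realization. A profile $s$ determines a posterior $p(s)\in\Delta(\Omega)$. Preference types carry no information about the state. We write $\xi_i=(\theta_i,s_i)$ and $\Xi=\prod_i(\Theta_i\times S_i)$.

\begin{Assumption}[Rich information]\label{as:info}
For each bounded measurable $\lambda_i:\Omega\to\R$, agent $i$ has an information type, also denoted $\lambda_i$. The posterior at $(\lambda_1,\dots,\lambda_n)$ is proportional to $e^{\sum_i\lambda_i}\pi^0$.
\end{Assumption}

This holds if the agents may have run any conditionally independent binary experiments: type $\lambda_i$ has seen an outcome whose likelihood is proportional to $e^{\lambda_i}$. Other signals, correlated or not, may be feasible as well. Let $\cP$ be the set of posteriors whose density with respect to $\pi^0$ is bounded and bounded away from zero. The two assumptions are used only for lower bounds, and we maintain them unless we say otherwise.

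\paragraph{Efficiency.} The welfare vector at $\xi=(\theta,s)$ is $w(\xi)=\sum_i\theta_i[p(s)]$. The \emph{loss} of a lottery $q\in\Delta(X)$ at $\xi$ is $\max w(\xi)-q\cdot w(\xi)$.

\subsection{Examples}

All three examples have additive tastes.

\begin{Ex}[Advertising]\label{ex:ads}
A platform decides whether to run a joint campaign for two advertisers, so $X=\{0,1\}$ and $a_i(0,\cdot)=0$. The state $\omega\in[0,1]$ is a click-through rate. The first advertiser has limited capacity, $a_1(1,\omega)=\min\{\omega,1/2\}$, while $a_2(1,\omega)=\omega$.
\end{Ex}

\begin{Ex}[Recommendations]\label{ex:rec}
An assistant selects a product from a catalog $X$ for a user whose type lies in a finite set $\Omega$. Agent 1 represents the user, and $a_1(x,\omega)=a(x,\omega)\in\{0,1\}$ records whether the product is suitable. The other agents are advertisers, with $a_i=0$.
\end{Ex}

\begin{Ex}[Procurement]\label{ex:proc}
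A seller and a buyer may trade ($x=1$) a good of quality $\omega\in[0,1]$. Quality raises both cost and value: $a_1(x,\omega)=-\gamma_1x\omega$ and $a_2(x,\omega)=\gamma_2x\omega$, with $\gamma_1,\gamma_2>0$.
\end{Ex}

\section{Mechanisms and Implementation}\label{sec:mech}

\subsection{Data-Driven Mechanisms}

After allocation $x$ is carried out, the designer observes an outcome $y$ in a finite set $Y$. Given $x$ and $\omega$, the outcome is independent of the agents' types and has probability $P_x(y\mid\omega)$, which is continuous in $\omega$. The outcome may be an estimate of the state or an entire data set. Message-driven mechanisms correspond to $|Y|=1$.

\begin{Def}[Mechanism]
A mechanism consists of an allocation rule $q:\Xi\to\Delta(X)$ and transfers $t_i:\Xi\times X\times Y\to\R$ paid to the agents.
\end{Def}

A posterior $p$ yields the \emph{forecast} $\mu(p)\in\R^{X\times Y}$, where $\mu(p)(x,y)=\int P_x(y\mid\omega)\,dp(\omega)$. If the true profile is $\xi=(\theta,s)$, with $p=p(s)$, and the reports are $\xi'$, agent $i$ expects
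\[
U_i(\xi'\mid\xi)=q(\xi')\cdot\theta_i[p]+\sum_{x,y}q_x(\xi')\,\mu(p)(x,y)\,t_i(\xi',x,y).
\]

\subsection{Implementation}

\begin{Def}[Slack and the second best]
A mechanism has \emph{slack} $\epsilon\ge0$ if truth-telling is an $\epsilon$-posterior equilibrium:
\[
U_i(\xi\mid\xi)+\epsilon\ge U_i(\xi_i',\xi_{-i}\mid\xi)\qquad\text{for all }i,\ \xi,\ \xi_i'.
\]
It has \emph{loss} $\ell$ if the loss of $q(\xi)$ is at most $\ell$ at every $\xi$. The \emph{second-best loss} $\ell^*(\epsilon)\in[0,\infty]$ is the infimum of the losses of mechanisms with slack $\epsilon$.
\end{Def}

\subsection{What the Data Cannot Verify}

Write $p\sim p'$ if $\mu(p)=\mu(p')$. This relation partitions $\Delta(\Omega)$ into compact \emph{classes}.

\begin{Def}[Unverifiable externality and disagreement]
The unverifiable externality is
\[
\beta=\sup_{i,\ \theta_{-i},\ p\sim p'}\Big\|\sum_{j\ne i}\theta_j[p'-p]\Big\|.
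\]
The set of disagreements of a class $C$ is
\[
D_C=\big\{(\theta_j-\theta_i)[p'-p]:\ i\ne j,\ \theta_i\in\Theta_i,\ \theta_j\in\Theta_j,\ p,p'\in C\big\},
\]
and $\delta=\sup_C\sup_{d\in D_C}\|d\|$.
\end{Def}

Each $D_C$ is symmetric and contains $0$, and $\delta\le2\beta<\infty$.

These quantities have a statistical meaning. Let $V$ be the linear span of the functions $P_x(y\mid\cdot)$. If $f=\sum_{x,y}c(x,y)P_x(y\mid\cdot)$ and $x$ is drawn from a full-support lottery $q$, then $c(x,y)/q_x$ is an unbiased estimator of $f(\omega)$. Conversely, the mean of any statistic lies in $V$. The space $V$ contains the constants, so the signed measures of total variation one that annihilate $V$ have the form $(p'-p)/2$ with $p\sim p'$. By the Hahn--Banach and Riesz theorems, every continuous $f$ therefore satisfies
\begin{equation}\label{eq:dual}
\sup_{p\sim p'}\int f\,d(p'-p)=2\dist(f,V),
\end{equation}
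with the distance taken in the supremum norm. Thus $\delta/2$ is the largest unavoidable bias in estimating how much more one agent gains than another from a change of allocation. Likewise, $\beta/2$ is the largest unavoidable bias in estimating the total gain of all agents but one.

\section{The Second Best}\label{sec:main}

Within a class, incentives are constrained as if there were no data.

\begin{Lemma}[Cyclical monotonicity]\label{lem:cyc}
Consider a mechanism with slack $\epsilon$. Let $\xi^0,\dots,\xi^k=\xi^0$ differ only in agent $i$'s type and have posteriors in a single class. Let $v^m\in\R^X$ be her vector of expected payoffs at $\xi^m$. Then
\begin{equation}\label{eq:cyc}
\sum_{m=0}^{k-1}q(\xi^m)\cdot(v^{m+1}-v^m)\le k\epsilon .
\end{equation}
\end{Lemma}

\begin{proof}
All these types have the same forecast, so they assign the same expected transfer $\bar t^m$ to the report $\xi^m_i$. Sum the constraints $q(\xi^{m+1})\cdot v^{m+1}+\bar t^{m+1}+\epsilon\ge q(\xi^m)\cdot v^{m+1}+\bar t^m$.
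\end{proof}

We apply the lemma along paths of the following kind. Take a profile as in Assumption~\ref{as:info}, with posterior $p\in\cP$, and let $p'\in\cP$ satisfy $p'\sim p$. Add $\log(dp'/dp)$ to $\lambda_i$, which changes the posterior to $p'$. Replace $\theta_i$ by $\theta_i'+\alpha$, where $\theta_i'\in\Theta_i$ is arbitrary and $\alpha$ is chosen so that agent $i$'s vector of expected payoffs changes by a prescribed $h\in\R^X$. Unless stated otherwise, $\theta_i'=\theta_i$. We call this a \emph{move} by $i$ with \emph{own change} $h$. By the definition of welfare and by \eqref{eq:cyc} with $k=2$, the welfare vectors and lotteries before and after the move satisfy
\begin{equation}\label{eq:move}
w'-w=h+\sum_{j\ne i}\theta_j[p'-p],\qquad (q'-q)\cdot h\ge-2\epsilon .
\end{equation}

\subsection{The Special Case of Two Allocations}

We begin with a lower bound that looks at two allocations at a time. It is sharp for a binary decision between two agents.

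\begin{Prop}[Two allocations]\label{prop:two}
Let $\epsilon,\delta>0$. In every environment,
\[
\ell^*(\epsilon)\ge\frac{\delta^2}{512\,\epsilon}-\frac\epsilon2 .
\]
If $n=|X|=2$ and tastes are additive, then also $\ell^*(\epsilon)\le\delta^2/(512\epsilon)+\beta$.
\end{Prop}

For the lower bound, two agents push the posterior back and forth. At each move the mover comes to like $x$ less, so the probability of $x$ can hardly rise. Yet after each round society likes $x$ more.

\begin{proof}[Proof of the lower bound]
Fix a mechanism with slack $\epsilon$ and loss $\ell$. By Lemma~\ref{lem:approx} in the appendix, there are $p\sim p'$ in $\cP$, a disagreement $d=(\theta_j-\theta_i)[p'-p]$, and allocations $x,x'$ such that $\delta'=d(x)-d(x')>0$ is as close to $\delta$ as we wish.

In one round, $i$ moves the posterior from $p$ to $p'$ and $j$ moves it back, each with own change $-(\delta'/4)e_x$. By \eqref{eq:move}, a round adds $d-(\delta'/2)e_x$ to $w$. It therefore raises $w(x)-w(x')$ by $\delta'/2$, and it raises $q_x$ by at most $16\epsilon/\delta'$.

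Perform $k$ rounds and put $u=k\delta'/4$. Choose the initial tastes so that the final welfare vector is $ue_x$. Initially $w(x)-w(x')=-u$, so $uq_x\le\ell$. At the end, $u(1-q_x)\le\ell$. Adding these inequalities gives
\[
\ell\ge\frac u2\Big(1-\frac{16\epsilon k}{\delta'}\Big)
=\frac{\delta'^2}{512\epsilon}-\frac{32\epsilon}{\delta'^2}\Big(u-\frac{\delta'^2}{128\epsilon}\Big)^2 .
\]
Some integer $k\ge0$ makes the last parenthesis at most $\delta'/8$ in absolute value. The subtracted term is then at most $\epsilon/2$. Let $\delta'\to\delta$.
\end{proof}

The upper bound is proved in Appendix~\ref{app:two}.

\subsection{The General Case}

With many allocations, the number $\delta$ is not enough, because disagreements in different directions can accumulate. The following auxiliary decision problem measures this accumulation.

\begin{Def}[Sampling value]
A \emph{plan} in a class $C$ is a finite binary tree whose internal nodes are labeled by elements of $D_C$. Start at the root with the vector $0$. At a node labeled $d$, toss a fair coin, add $d$ or $-d$, and go to the corresponding child. Let $M$ be the vector reached at a leaf and $\tau$ the number of tosses. For $c\ge0$, define
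\[
R(c)=\sup\E[\max M-c\tau],
\]
where the supremum is over all classes and plans, including the plan with $\tau=0$. Let $\Rad_T$ be the supremum of $\E[\max M]$ over all classes and plans with $\tau\equiv T$.
\end{Def}

Thus $R(c)$ is the net option value of a decision maker who can buy mean-zero payoff shocks at price $c$ each before choosing an allocation.

\begin{Th}[The second-best frontier]\label{th:main}
For every $\epsilon>0$,
\[
\max\Big\{R(802\,\epsilon),\ \frac\beta8-\frac\epsilon2\Big\}\ \le\ \ell^*(\epsilon)\ \le\ R(\epsilon/9)+3\beta .
\]
Moreover, $\ell^*(\epsilon)=0$ if $\epsilon>\beta$.
\end{Th}

The proof is in Appendices~\ref{app:lower} and~\ref{app:upper}. For the lower bound, the difficulty is that a mechanism may depend arbitrarily on who holds which taste and which signal. Lemma~\ref{lem:sym} removes this dependence by a fixed-point argument. Lemma~\ref{lem:stable} then uses a closed loop of five moves to show that the lottery barely responds when welfare shifts by a disagreement. A rule that is this stable cannot stay nearly efficient along a sampling plan.

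For the upper bound, a bet on the data elicits the class of the posterior (Lemma~\ref{lem:glue}). Within a class, we run a VCG mechanism whose regularizer is the conjugate of the value function of the sampling problem. Each agent's objective differs from the designer's by a sum of at most two disagreements, and the regularizer makes the gain from exploiting this difference small.

To restate the theorem, let $F(c)=\sup_{T\ge0}(\Rad_T-cT)$. Lemma~\ref{lem:R} shows that, for $c>0$,
\begin{equation}\label{eq:R}
F(c)\le R(c)\le\frac{\delta^2\log|X|}{8c},\qquad R(2c)\le2F(c).
\end{equation}

\begin{Cor}[Equivalence with online learning]\label{cor:online}
Let $\epsilon>0$ and $\ell\ge0$. If $\ell^*(\epsilon)\le\ell$, then \eqref{eq:frontier} holds for the pair $(802\epsilon,8\ell)$. Conversely, if \eqref{eq:frontier} holds for $(\epsilon,\ell)$, then $\ell^*(18\epsilon)\le8\ell$.
\end{Cor}

\begin{proof}
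The first claim follows from the lower bound and $F\le R$. For the second, if $\beta\le2\epsilon$ then $\ell^*(18\epsilon)=0$. Otherwise \eqref{eq:frontier} gives $\beta\le2\ell$, and $\ell^*(18\epsilon)\le R(2\epsilon)+3\beta\le2F(\epsilon)+6\ell\le8\ell$.
\end{proof}

To interpret the corollary, consider a learner who chooses a lottery over $X$ in each of $T$ periods while an adversary chooses payoff vectors in $D_C$. In the worst class, her minimax regret against the best fixed allocation is between $\Rad_T$ and $2\Rad_T$ \citep{RST15}. Apart from the condition on $\beta$, slack $\epsilon$ and loss $\ell$ are thus feasible, up to constants, exactly when she can keep her regret below $\ell+\epsilon T$ at every horizon.

\subsection{Exact Implementation}

\begin{Cor}[Unbiased estimation is necessary]\label{cor:exact}
If $\delta>0$, then $\ell^*(0)=\infty$. If $\delta=0$, then $\beta/8\le\ell^*(0)\le\beta$. In particular, $\ell^*(0)=0$ if and only if $\beta=0$.
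\end{Cor}

\begin{proof}
Since $\ell^*$ is nonincreasing, the lower bounds follow by letting $\epsilon\to0$ in Proposition~\ref{prop:two} and Theorem~\ref{th:main}.

Suppose $\delta=0$. Fix $x_0$ and subtract $\theta_i(x_0,\omega)$ from each payoff function, which changes neither incentives nor losses. By \eqref{eq:dual}, any two types of different agents now differ by an element of $V^X$. Hence so do any two types of the same agent. We can therefore write $\theta_i=g+f_i$ with $f_i\in V^X$ and a single function $g$. Subtracting best approximations from $V$ and using \eqref{eq:dual} again, we may take $|g(x,\omega)|\le\beta/(2(n-1))$.

Fix $\eta>0$ and let $H$ denote entropy. At the reported profile, put $z=(g+\sum_jf_j)[p]$ and choose the lottery $q$ that maximizes $q\cdot z+\eta H(q)$. It has full support. Pay agent $i$ the amount $\eta H(q)$ plus an unbiased estimate of $\sum_xq_x\sum_{j\ne i}f_j(x,\omega)$. A report that induces $q'$ gives her $q'\cdot z+\eta H(q')$, with $z$ evaluated at the true profile, so truth-telling is optimal. Since $w-z=(n-1)g[p]$, the loss is at most $\eta\log|X|+\beta$. Let $\eta\to0$.
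\end{proof}

Full revelation of the state gives $\beta=0$, and so do affine payoffs with an unbiased estimator. Corollary~\ref{cor:exact} is therefore a converse to the exact results of \citet{BBD24}. Its infinite loss relies on unbounded tastes, but the obstruction behind it is local.

\begin{Th}[Only constant lotteries]\label{th:constant}
Let $\pi^0$ be atomless. In place of Assumptions~\ref{as:pref} and~\ref{as:info}, let $\Theta_i=a_i+A_i$ with $a_i$ continuous and $A_i\subseteq\R^X$ nonempty, open and convex. Let $S_i$ consist of the types $\lambda_i$ with $\sup|\lambda_i|<\kappa$, for some $\kappa>0$. Fix $x_0\in X$, and suppose that the functions
\[
a_i(x,\cdot)-a_i(x_0,\cdot),\qquad i=1,\dots,n,\quad x\ne x_0,
\]
have no nontrivial linear combination in $V$. Then every mechanism with slack $0$ has a constant allocation rule.
\end{Th}

The proof is in Appendix~\ref{app:constant}. Since $V$ is finite-dimensional and $\Omega$ is infinite, the hypothesis holds on an open dense set of continuous payoff profiles. Given a sequence of ever larger finite data sets, it holds for all of them at once on a residual set.

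\subsection{Extensions and Discussion}

\paragraph{Finite type spaces.} The lower bound in Theorem~\ref{th:main} uses only the constraints \eqref{eq:cyc} and the bound on the loss. Each is a closed condition on finitely many lotteries. By compactness of $\Delta(X)^\Xi$, any pair $(\epsilon,\ell)$ that the theorem excludes is already infeasible on some finite type space.

\paragraph{Infinitely many data outcomes.} Let $Y$ be compact metric and let $\omega\mapsto P_x(\cdot\mid\omega)$ be weakly continuous. Define classes by equality of the predicted distributions. The upper bounds in Theorem~\ref{th:main} still hold. Choose continuous functions $f_k$ on $Y$ with dense span and $|f_k|\le2^{-k}$. In Lemma~\ref{lem:glue}, use the square-summable forecast $\mu(p)(x,k)=\iint f_k\,dP_x\,dp$, and replace $\mu'(x,y)$ in the bet by $\sum_k\mu'(x,k)f_k(y)$.

The lower bounds still hold if Assumption~\ref{as:info} is imposed with every $\nu\in\Delta(\Omega)$ in place of $\pi^0$. Instead of invoking Lemma~\ref{lem:approx}, take $\nu$ to be the average of the given posteriors $p_k$ and approximate $p_k$ by $(1-\gamma)p_k+\gamma\nu$.

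\paragraph{Private goods.} Assumption~\ref{as:pref} lets every agent care about the whole allocation, as in public decisions, shared content and bilateral trade. It fails in auctions where bidders care only about their own bundles. Our upper bounds apply there, but the lower bounds need not \citep[see][]{B06}.

\section{Applications}\label{sec:app}

\subsection{Advertising with Click Data}

In Example~\ref{ex:ads}, suppose the designer observes $m\ge1$ independent Bernoulli$(\omega)$ clicks under either decision. Then $V$ is the space of polynomials of degree at most $m$. The function $\min\{\omega,1/2\}$ differs from $-|2\omega-1|/4$ by an affine function. By \eqref{eq:dual}, $\beta=\delta=E_m/2$, where $E_m$ is the error of the best uniform approximation of $|t|$ on $[-1,1]$ by such polynomials. \citet{B14} proved that $E_m$ is of exact order $1/m$. Proposition~\ref{prop:two} and Theorem~\ref{th:main} give
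\[
\ell^*(\epsilon)\asymp\frac1{m^2\epsilon}\quad\text{for }0<\epsilon\le\delta/32,
\qquad
\ell^*(\epsilon)=0\quad\text{for }\epsilon>\delta ,
\]
where $\asymp$ denotes equality up to universal constant factors. Collecting more data thus lowers the cost of any positive slack quadratically. Nevertheless, $\ell^*(0)=\infty$ for every $m$.

\subsection{Product Recommendations}

Consider Example~\ref{ex:rec} without data. A complete binary tree whose internal nodes are labeled by user types is \emph{shattered} if, for every path from the root to a leaf, some product $x$ has $a(x,\omega)=1$ at the nodes where the path turns right and $a(x,\omega)=0$ where it turns left. The \emph{Littlestone dimension} $k$ of the catalog is the largest depth of a shattered tree.

\begin{Prop}[The cost of a catalog]\label{prop:ldim}
For $0<\epsilon\le1/3208$ and $k\ge1$, we have $\ell^*(\epsilon)=O(k/\epsilon)$. If $k\ge2$, then $\ell^*(\epsilon)\asymp k/\epsilon$.
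\end{Prop}

The proof is in Appendix~\ref{app:ldim}. To illustrate, let $X=\Omega=\{1,\dots,K\}$ with $K\ge4$. If each user likes exactly one product, $a(x,\omega)=\mathbf 1\{x=\omega\}$, then $k=1$ and the loss is bounded independently of $K$. If each user accepts every product within her budget, $a(x,\omega)=\mathbf 1\{x\le\omega\}$, then $k=\lfloor\log_2K\rfloor$. In that case, refining the price grid raises the second-best loss without bound, although $\beta$ and $\delta$ never exceed $2$.

\subsection{Procurement}

In Example~\ref{ex:proc} without data, $\delta=\gamma_1+\gamma_2$. By Proposition~\ref{prop:two},
\[
\lim_{\epsilon\to0}\epsilon\,\ell^*(\epsilon)=\frac{(\gamma_1+\gamma_2)^2}{512}.
\]
Now suppose a traded good is inspected once and passes with probability $\psi(\omega)$. Then $V$ is spanned by $1$ and $\psi$. If $\psi$ is affine and nonconstant, then $\ell^*(0)=0$, however noisy the inspection. If $\psi$ is not affine, then $\ell^*(0)=\infty$, even if $\psi$ is strictly increasing.

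\section{Discussion and Conclusion}\label{sec:conc}

Post-allocation data affect the second best only through the posteriors they fail to distinguish. The externality that goes unverified must be paid for either in slack or in welfare. The disagreements that go unverified impose a further cost, which grows without bound as incentives become exact and which is governed by an online learning problem.

We have not optimized the constants in Theorem~\ref{th:main}. Our mechanisms may use large bets, and we impose neither participation nor budget constraints. With limited liability, exploring an inefficient allocation is no longer nearly free, so it should matter which allocation produces which data. The frontier for that problem, and the frontier for private goods, are not determined here.

\appendix

\section{Proofs Appendix}\label{app}

\subsection{Preliminary Lemmas}

The first lemma lets us compute $\beta$, $\delta$ and $R$ using only posteriors in $\cP$.

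\begin{Lemma}[Attainable posteriors]\label{lem:approx}
Finitely many posteriors $p_1,\dots,p_K$ in one class can be approximated arbitrarily well by posteriors $\hat p_1,\dots,\hat p_K\in\cP$ that again lie in one class.
\end{Lemma}

\begin{proof}
Since $\pi^0$ has full support, $V$ has a basis $f_1,\dots,f_J$ that is orthonormal in $L^2(\pi^0)$. Full support also makes the measures with bounded density dense in $\Delta(\Omega)$: approximate by a finitely supported measure, and replace each atom by $\pi^0$ conditioned on a small ball.

Fix $\gamma\in(0,1)$. Choose $\tilde p_k$ with bounded density so close to $p_k$ that $W_1(\tilde p_k,p_k)\le\gamma$ and the function $g_k=\sum_jf_j\int f_j\,d(p_k-\tilde p_k)$ satisfies $\sup|g_k|\le\gamma/2$. Put
\[
\hat p_k=(1-\gamma)(\tilde p_k+g_k\pi^0)+\gamma\pi^0 .
\]
Its density is bounded and at least $\gamma/2$. It gives each $f\in V$ the same integral as $(1-\gamma)p_k+\gamma\pi^0$ does, and this integral does not depend on $k$. Taking $f=1$ shows that $\hat p_k$ is a probability measure. Finally, $\hat p_k\to p_k$ as $\gamma\to0$.
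\end{proof}

\begin{Lemma}[Bounds on the sampling value]\label{lem:R}
The inequalities \eqref{eq:R} hold for every $c>0$.
\end{Lemma}

\begin{proof}
The inequality $F\le R$ is immediate. For $\eta>0$, let $G(z)=\eta\log\sum_xe^{z(x)/\eta}\ge\max z$. Hoeffding's lemma gives $G(z+d)\le G(z)+\nabla G(z)\cdot d+\|d\|^2/(8\eta)$. Along any plan, therefore,
\[
\E[\max M]\le\eta\log|X|+\frac{\delta^2}{8\eta}\E[\tau].
\]
Take $\eta=\delta^2/(8c)$, or let $\eta\to0$ if $\delta=0$.

For the last inequality, put $T=\lfloor F(c)/c\rfloor+1$, so that $\Rad_T\le F(c)+cT\le2cT$. Cut a plan into consecutive blocks of $T$ tosses, padding the last block with the label $0$. Conditional on the history at which a block starts, the expected maximum of its sum is at most $\Rad_T$. Since $\max$ is subadditive,
\[
\E[\max M]\le2cT\,\E\lceil\tau/T\rceil\le2c\,(\E[\tau]+T-1)\le2c\,\E[\tau]+2F(c).\qedhere
\]
\end{proof}

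\subsection{Theorem \ref{th:main}: The Lower Bounds}\label{app:lower}

Fix a mechanism with slack $\epsilon$ and loss $\ell<\infty$. Let $\Xi^\circ$ be the set of profiles $(\theta_i,\lambda_i)_i$ with information types as in Assumption~\ref{as:info}. Call $q:\Xi^\circ\to\Delta(X)$ \emph{admissible} if it has loss $\ell$ and satisfies \eqref{eq:cyc} for all the cycles described in Lemma~\ref{lem:cyc}. Our mechanism provides an admissible rule.

\begin{Lemma}[Symmetrization]\label{lem:sym}
There is an admissible rule that is invariant under every map
\[
(\theta_i,\lambda_i)_i\mapsto(\theta_i+\alpha_i,\lambda_i+g_i)_i
\qquad\text{with}\quad\sum_i\alpha_i=0,\quad\sum_ig_i=0,
\]
where $\alpha_i\in\R^X$ and the $g_i$ are bounded measurable functions.
\end{Lemma}

\begin{proof}
The admissible rules form a nonempty closed convex subset of $\Delta(X)^{\Xi^\circ}$, which is compact in the product topology. Each displayed map preserves the posterior and the welfare vector. It also sends a cycle of agent $i$ to a cycle of agent $i$ with the same differences $v^{m+1}-v^m$. Composition with it is therefore a continuous affine map from the set of admissible rules to itself, and these maps commute. By the Markov--Kakutani theorem, a commuting family of continuous affine self-maps of a nonempty compact convex set has a common fixed point.
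\end{proof}

Let $q$ be such an invariant rule. Fix preference types $\theta^0$ and a posterior $p^0\in\cP$, with log density $\lambda^0$. Consider the profiles $(\theta_i^0+\alpha_i,\lambda_i)_i$ with $\sum_i\lambda_i=\lambda^0$. By invariance, the lottery at such a profile depends only on its welfare vector $w$. Denote it by $Q(w)$. It is defined on all of $\R^X$, and
\begin{equation}\label{eq:Qloss}
Q(w)\cdot w\ge\max w-\ell .
\end{equation}

\begin{Lemma}[Stability]\label{lem:stable}
Let $d=(\theta_j-\theta_i)[p'-p]$, where $i\ne j$ and $p,p'\in\cP$ are in the class of $p^0$. Then, for every $w\in\R^X$,
\[
\big(Q(w+d/2)-Q(w)\big)\cdot d\le100\,\epsilon .
\]
\end{Lemma}

\begin{proof}
Start at a profile that defines $Q(w)$. Make the following five moves, each with own change $-d/10$. Preference types are shown up to the addition of a vector in $\R^X$, which does not affect the last column. We write $\vartheta=\sum_{k\ne i,j}\theta_k^0$.
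\[
\begin{array}{cccl}
\text{mover}&\text{new preference}&\text{posterior}&\text{change in the others' total payoff}\\ \hline
j&\theta_j&p^0\to p&(\theta_i^0+\vartheta)[p-p^0]\\
i&\theta_i&p\to p'&(\theta_j+\vartheta)[p'-p]\\
j&\theta_j&p'\to p&(\theta_i+\vartheta)[p-p']\\
i&\theta_i^0&p\to p&0\\
j&\theta_j^0&p\to p^0&(\theta_i^0+\vartheta)[p^0-p]
\end{array}
\]
The last column sums to $d$ and the own changes sum to $-d/2$, so the final welfare vector is $w+d/2$. The final preferences are $\theta^0$ up to vectors in $\R^X$, and the $\lambda_k$ again sum to $\lambda^0$. The final lottery is thus $Q(w+d/2)$. By \eqref{eq:move}, each move raises $q\cdot d$ by at most $20\epsilon$.
\end{proof}

\begin{proof}[Proof that $\ell\ge R(802\epsilon)$]
We must show that $\E[\max M]\le\ell+802\epsilon\,\E[\tau]$ for every plan. This is trivial for the plan with no tosses, so assume $\tau\ge1$. A plan involves finitely many posteriors, and $\E[\max M]$ is continuous in them. By Lemma~\ref{lem:approx}, we may assume that they lie in $\cP$. Let $p^0$ be one of them and construct $Q$ as above.

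We next build a potential, as in \citet{R87}. Agent 1 alone can generate any welfare vector by changing $\alpha_1$. Hence \eqref{eq:cyc} gives $\sum_{m<k}[Q(w^m)\cdot(w^{m+1}-w^m)-\epsilon]\le0$ for every cycle in $\R^X$. Define
\[
\Phi(w)=\sup\Big\{\sum_{m<k}\big[Q(w^m)\cdot(w^{m+1}-w^m)-\epsilon\big]:\ k\ge1,\ w^0=0,\ w^k=w\Big\}.
\]
Closing a path with a step back to $0$ shows that $\Phi(w)\le Q(w)\cdot w+\epsilon<\infty$. As a supremum of affine functions, $\Phi$ is convex. Extending a path by one step shows that
\begin{equation}\label{eq:subgrad}
\Phi(w')\ge\Phi(w)+Q(w)\cdot(w'-w)-\epsilon\qquad\text{for all }w,w'.
\end{equation}

Let $d$ be a label of the plan. Apply \eqref{eq:subgrad} at the points $w\pm2d$, and then apply Lemma~\ref{lem:stable} eight times:
\[
\Phi(w+2d)+\Phi(w-2d)-2\Phi(w)\le2\big(Q(w+2d)-Q(w-2d)\big)\cdot d+2\epsilon\le1602\,\epsilon .
\]
Summing along the plan gives $\E[\Phi(2M)]\le\Phi(0)+801\epsilon\,\E[\tau]$. Since $\E[M]=0$, Jensen's inequality gives $\E[\Phi(M)]\ge\Phi(0)$. By \eqref{eq:subgrad} and \eqref{eq:Qloss},
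\[
\Phi(2M)-\Phi(M)\ge Q(M)\cdot M-\epsilon\ge\max M-\ell-\epsilon .
\]
Together these yield $\E[\max M]\le\ell+\epsilon+801\epsilon\,\E[\tau]\le\ell+802\epsilon\,\E[\tau]$.
\end{proof}

\begin{proof}[Proof that $\ell\ge\beta/8-\epsilon/2$]
Take $i$, $\theta_{-i}$, and $p\sim p'$ in $\cP$, and put $b=\sum_{j\ne i}\theta_j[p'-p]$. Start at a profile with posterior $p$ and welfare vector $-b/4$. Let $i$ move to $p'$ with own change $-b/2$. By \eqref{eq:move}, the new welfare vector is $b/4$ and $(q'-q)\cdot b\le4\epsilon$. Adding the bounds on the loss at the two profiles gives $(q'-q)\cdot b/4\ge\|b\|/4-2\ell$. Hence $\|b\|\le4\epsilon+8\ell$. By Lemma~\ref{lem:approx}, the supremum of $\|b\|$ is $\beta$.
\end{proof}

\subsection{Theorem \ref{th:main}: The Upper Bounds}\label{app:upper}

We first reduce the problem to a single class. An \emph{$(\epsilon_0,\ell_0)$-scheme} for a class $C$ consists of a bounded function $H:\Delta(X)\to\R$, vectors $b_i(\theta_{-i})\in\R^X$, and lotteries $q(\theta,p)$ for $p\in C$, such that:
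\begin{enumerate}
\item the vectors $b_i(\theta_{-i})-\sum_{j\ne i}\theta_j[\pi^0]$ are bounded uniformly in $\theta_{-i}$;
\item $q(\theta,p)$ has loss at most $\ell_0$ for the welfare vector $\sum_j\theta_j[p]$;
\item for each $i$, the lottery $q(\theta,p)$ is within $\epsilon_0$ of maximizing $q\cdot(\theta_i[p]+b_i(\theta_{-i}))+H(q)$ over $q\in\Delta(X)$.
\end{enumerate}

\begin{Lemma}[Gluing]\label{lem:glue}
If every class has an $(\epsilon_0,\ell_0)$-scheme, then $\ell^*(\epsilon)\le\ell_0$ for all $\epsilon>\epsilon_0$.
\end{Lemma}

\begin{proof}
Fix $\gamma>0$. Extend the scheme for $C$ to all posteriors by replacing $p$ with a nearest point of $C$. If $p$ is within $\gamma$ of $C$, the Lipschitz condition shows that properties 2 and 3 hold with $\ell_0+2nL\gamma$ and $\epsilon_0+2L\gamma$.

The posteriors at distance at least $\gamma$ from $C$ form a compact set whose image under $\mu$ misses the point $\mu(C)$. So $\mu(C)$ has an open neighborhood such that every posterior with a forecast in it is within $\gamma$ of $C$. Finitely many of these neighborhoods cover the compact set of forecasts. Let $(\rho_k)_k$ be a Lipschitz partition of unity subordinate to this cover, and let $(H^k,b^k,q^k)$ be the corresponding schemes.

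\emph{The mechanism.} Fix $r\in(0,1)$ and $K>0$. Let the reports have preferences $\theta'$, posterior $p'$, forecast $\mu'$ and welfare vector $w'$. Put $r'=r/(1+\|w'\|)$. Form the weighted average of the following lotteries and payments:
\begin{itemize}
\item with weight $r'$, the uniform lottery $\bar q$ and the payment $\bar q\cdot\sum_{j\ne i}\theta_j'[\pi^0]$ to agent $i$;
\item with weight $(1-r')\rho_k(\mu')$, the lottery $q^k=q^k(\theta',p')$ and the payment $q^k\cdot b_i^k(\theta'_{-i})+H^k(q^k)$.
\end{itemize}
The resulting lottery $q$ has full support. If $x$ is drawn and $y$ is observed, pay each agent in addition the bet
\[
K\Big(\frac{2\mu'(x,y)}{q_x}-|\mu'|^2\Big),
\]
where $|\cdot|$ is the Euclidean norm. Under the true forecast $\mu$, the bet is worth $K|\mu|^2-K|\mu'-\mu|^2$. The loss of this mechanism is at most $\ell_0+2nL\gamma+r$.

\emph{Incentives.} Fix $i$ and a true profile, with associated $\theta,p,\mu,w$, and let the others report truthfully. Measure $i$'s payoffs net of the constant $\max w+K|\mu|^2$. Put
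\[
u_k=\sup_{q}\big\{q\cdot(\theta_i[p]+b_i^k(\theta_{-i}))+H^k(q)\big\}-\max w,
\qquad u(\mu')=\sum_k\rho_k(\mu')u_k .
\]
By property 1 and the Lipschitz condition, there is a constant $A$ such that $|u_k|\le A$ and the net payoff from the uniform component lies in $[-\|w\|-A,A]$. The function $u$ then has a Lipschitz constant $A'$. Both constants are independent of the profile, of $r$ and of $K$. Any report yields at most
\[
u(\mu')+2rA-K|\mu'-\mu|^2\le u(\mu)+2rA+\frac{A'^2}{4K}.
\]
The truthful report yields at least
\[
(1-r')\big(u(\mu)-\epsilon_0-2L\gamma\big)-r'(\|w\|+A)\ge u(\mu)-\epsilon_0-2L\gamma-r(2A+1).
\]
The slack is thus at most $\epsilon_0+2L\gamma+r(4A+1)+A'^2/(4K)$. Choose $\gamma$ small, and then $r$ small and $K$ large.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Fix a class $C$ and a point $p_C\in C$. Set $b_i(\theta_{-i})=\sum_{j\ne i}\theta_j[p_C]$, which satisfies property 1.

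First let $H=0$ and let $q(\theta,p)$ be efficient. The vector $\theta_i[p]+b_i$ differs from the welfare vector by $\sum_{j\ne i}\theta_j[p_C-p]$. This is therefore a $(\beta,0)$-scheme, and $\ell^*(\epsilon)=0$ for $\epsilon>\beta$.

Next let $c=\epsilon/9$, and define
\[
\Psi(z)=\sup\E[\max(z+M)-c\tau],
\]
with the supremum over plans in $C$. The function $\Psi$ is convex, and
\begin{equation}\label{eq:sandwich}
\max z\le\Psi(z)\le\max z+R(c)<\infty .
\end{equation}
Joining two plans under a new root labeled $d\in D_C$ gives $\frac12\Psi(z+d)+\frac12\Psi(z-d)\le\Psi(z)+c$. For $d_1,d_2\in D_C$, two applications show that the four values $\Psi(z\pm d_1\pm d_2)$ sum to at most $4\Psi(z)+8c$. By convexity, the two values with opposite signs sum to at least $2\Psi(z)$. Hence
\begin{equation}\label{eq:smooth}
\Psi(z+d)+\Psi(z-d)-2\Psi(z)\le8c\qquad\text{for all }d\in D_C+D_C .
\end{equation}

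For $q\in\Delta(X)$, put $H(q)=\inf_z\{\Psi(z)-q\cdot z\}$. By \eqref{eq:sandwich}, $0\le H\le R(c)$. Also by \eqref{eq:sandwich}, any subgradient $q$ of $\Psi$ satisfies $q\cdot z'\le\max z'$ for all $z'$, so it is a lottery. If $q$ is a subgradient at $z$, then $q\cdot z+H(q)=\Psi(z)$.

Fix a reference type $g\in\Theta_1$. For $p\in C$, let $q=q(\theta,p)$ be a subgradient of $\Psi$ at
\[
z=\sum_j\theta_j[p_C]+g[p-p_C].
\]
Then $\theta_i[p]+b_i=z+d$ with $d=(\theta_i-g)[p-p_C]$. For $i\ne1$ we have $d\in D_C$. For $i=1$, adding and subtracting $\theta_2$ shows that $d\in D_C+D_C$. In both cases \eqref{eq:smooth} applies. The shortfall in property 3 is at most
\[
\Psi(z+d)-\Psi(z)-q\cdot d\le\Psi(z+d)+\Psi(z-d)-2\Psi(z)\le8c .
\]
For property 2, note that $q\cdot z=\Psi(z)-H(q)\ge\max z-R(c)$, and that
\[
w-z=\sum_{j\ne1}\theta_j[p-p_C]+(\theta_1-g)[p-p_C].
\]
The first term has seminorm at most $\beta$. The second is the difference of two vectors from the definition of $\beta$ with $i=2$. So $\|w-z\|\le3\beta$, and the loss is at most $R(c)+3\beta$. Since $8c<\epsilon$, Lemma~\ref{lem:glue} completes the proof.
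\end{proof}

\subsection{Proposition \ref{prop:two}: The Upper Bound}\label{app:two}

Let $X=\{0,1\}$. For $v\in\R^X$, write $\hat v=v(1)-v(0)$, and identify a lottery with the probability $q$ of allocation 1. Fix a class $C$ and $p_C\in C$. For $p\in C$, let $h_i=a_i[p-p_C]$. As $p$ varies, $\hat h_1-\hat h_2$ ranges over an interval of length at most $\delta$. Let $m$ be its midpoint. With $v=(\theta_1+\theta_2)[p_C]$, set
\[
b_1=\theta_2[p_C]-\frac m2e_1,\qquad b_2=\theta_1[p_C]+\frac m2e_1,\qquad z=\hat v+\frac{\hat h_1+\hat h_2}{2}.
\]
For $\kappa>0$, let $H(q)=-(q-1/2)^2/(2\kappa)$, and let $q$ maximize $qz+H(q)$. Thus $q$ is the projection of $1/2+\kappa z$ onto $[0,1]$.

In property 3, each agent's coefficient on $q$ differs from $z$ by $\pm(\hat h_1-\hat h_2-m)/2$, which is at most $\delta/4$ in absolute value. The function $z\mapsto\max_q\{qz+H(q)\}$ has a $\kappa$-Lipschitz derivative, so the shortfall is at most $\frac\kappa2(\delta/4)^2=\kappa\delta^2/32$. The loss measured with $z$ is $|z|(1/2-\kappa|z|)^+\le1/(16\kappa)$, and $|\hat w-z|=|\hat h_1+\hat h_2|/2\le\beta$. Apply Lemma~\ref{lem:glue} and let $\kappa$ increase to $32\epsilon/\delta^2$. \qed

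\subsection{Theorem \ref{th:constant}}\label{app:constant}

Write $\theta_i=a_i+\alpha_i$. We first show that the lottery ignores tastes, and then that it ignores information.

\medskip\noindent\emph{Step 1: tastes.} Fix the information types, with posterior $p$. Fix also tastes $\alpha$, agents $i\ne j$, an allocation $x$, a small vector $c\in\R^X$, and a small number $\eta>0$. Write $\equiv$ for equality up to a multiple of $(1,\dots,1)$.

Since $p$ has full support, the independence hypothesis also holds in $L^2(p)$. There is therefore a continuous function $\zeta$, orthogonal to $V$ in $L^2(p)$, such that the vectors $b_k=a_k[\zeta p]$ satisfy
\[
b_i\equiv c-2\eta e_x,\qquad b_j\equiv2\eta e_x .
\]
We can choose $\zeta$ linearly in $(c,\eta)$, so $\zeta$ and the $b_k$ are uniformly small when $(c,\eta)$ is small.

The measure $p$ is atomless. By Lyapunov's convexity theorem, for any finitely many integrable functions there is a measurable $\varphi:\Omega\to\{-1,1\}$ orthogonal to all of them. Choose $\varphi$ with $\int\varphi f\,dp=\int\varphi\zeta f\,dp=0$ for every $f\in V$ and every $f=a_k(x',\cdot)$.

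Fix a small $r>0$. Agent $i$ \emph{switches on} by adding $\log(1+r\varphi)$ to $\lambda_i$, and agent $j$ by adding $\log(1+\varphi\zeta/r)$ to $\lambda_j$. These types are feasible if $(c,\eta)$ is small relative to $r$. The four resulting posteriors have the following densities with respect to $p$:
\[
1,\qquad1+r\varphi,\qquad1+\varphi\zeta/r,\qquad1+r\varphi+\varphi\zeta/r+\zeta .
\]
They lie in one class. The first three give the same expected payoffs, and the fourth shifts agent $k$'s expected payoffs by $b_k$.

Now let $i$ switch on, $j$ switch on, $i$ switch off, and $j$ switch off. At each step, adjust the mover's taste so that her own change is $\eta e_x$. By Lemma~\ref{lem:cyc} with $\epsilon=0$, the probability $q_x$ never falls. At the end, the information types are the original ones. The taste $\alpha_i$ has changed by $2\eta e_x+b_i\equiv c$, and $\alpha_j$ by $2\eta e_x-b_j\equiv0$. Adding multiples of $(1,\dots,1)$ to the last two own changes turns these relations into equalities and does not affect the inequality from Lemma~\ref{lem:cyc}. All tastes along the way are feasible when $(c,\eta)$ is small. Hence
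\[
q_x(\alpha_i+c,\alpha_{-i})\ge q_x(\alpha).
\]
This holds for all $c$ in a ball whose radius is locally uniform in $\alpha$. Applying it also from $\alpha_i+c$ with $-c$ shows that $q_x$ is locally constant in $\alpha_i$. Since $A_i$ is connected and $i$ and $x$ were arbitrary, $q$ does not depend on tastes.

\medskip\noindent\emph{Step 2: information.} This step parallels Theorem 1 of \citet{C26}, although here transfers may depend on the reported taste. Fix the types of all agents but $i$, and take two information types of $i$, with posteriors $p_0$ and $p_1$. Suitable affine combinations of their likelihoods $e^{\lambda_i}$ generate $p_t=(1-t)p_0+tp_1$. These types are feasible for $t$ in an open interval containing $[0,1]$. Let $q(t)$ be the lottery at $p_t$, and let $U(\alpha_i,t)$ be agent $i$'s truthful payoff.

As a maximum over reports of functions affine in $(\alpha_i,t)$, the function $U$ is convex. At every $\alpha_i$, the vector $q(t)$ is a subgradient of $U(\cdot,t)$, so $U(\cdot,t)$ is affine with slope $q(t)$. Fix $\alpha_i$ and $\eta>0$ with $\alpha_i\pm\eta e_x\in A_i$, and put $u(t)=U(\alpha_i,t)$. Convexity between the points $(\alpha_i+\eta e_x,t-h)$ and $(\alpha_i-\eta e_x,t+h)$ gives
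\[
\eta\big(q_x(t+h)-q_x(t-h)\big)\le u(t+h)+u(t-h)-2u(t)\le h\big(u'_+(t+h)-u'_+(t-h)\big),
\]
where $u'_+$ is the right derivative. Take $h=1/(2k)$ and sum over $t=h,3h,\dots,1-h$. This yields $\eta(q_x(1)-q_x(0))\le h(u'_+(1)-u'_+(0))$. Letting $k\to\infty$ gives $q_x(1)\le q_x(0)$ for every $x$, and so $q(1)=q(0)$. Changing one agent's information at a time shows that $q$ is constant. \qed

\subsection{Proposition \ref{prop:ldim}}\label{app:ldim}

There is a single class. Its disagreements are the vectors $a[p'-p]$, and $\beta\le2$.

\medskip\noindent\emph{Lower bound.} Take a shattered tree of depth $k$ with root $\omega_0$, and descend its left subtree as follows. Fix an integer $J\ge1$. At a node $\omega$, sample $d=a(\cdot,\omega)-a(\cdot,\omega_0)$ repeatedly until the signs tossed at this node sum to $J$ or $-J$. Turn right in the first case and left in the second. Each node takes $J^2$ tosses in expectation.

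The product $x$ associated with the resulting path has $a(x,\omega_0)=0$, so $M(x)$ equals $J$ times the number of right turns. The running sums are bounded, so finite truncations of this procedure approach its value. Hence $R(c)\ge(k-1)(J/2-cJ^2)$. For $c\le1/4$, the choice $J=\lfloor1/(4c)\rfloor\ge1/(8c)$ gives $R(c)\ge(k-1)/(32c)$. Apply Theorem~\ref{th:main} with $c=802\epsilon$.

\medskip\noindent\emph{Upper bound.} Let $\sigma_t\in\{-1,1\}$ be the coin tosses. By subadditivity of $\max$ and symmetry of the tosses,
\[
\Rad_T\le2\sup\E\Big[\max\sum_{t\le T}\sigma_t\,a[p_t]\Big],
\]
where each $p_t$ may depend on the earlier tosses. Continuation values are convex in the running sum, so by backward induction the supremum is attained with point masses $\omega_t$.

Now consider the online problem of predicting the label $(1+\sigma_t)/2$ of $\omega_t$. Every learner makes $T/2$ mistakes in expectation. The best predictor of the form $a(x,\cdot)$ makes $T/2-\E[\max_x\sum_t\sigma_ta(x,\omega_t)]$. The supremum above is thus at most the optimal expected regret in online classification. \citet{ABD21} prove that this regret is $O(\sqrt{kT})$ for every class of Littlestone dimension $k$. It follows that $F(c)=O(k/c)$. By Theorem~\ref{th:main} and \eqref{eq:R}, $\ell^*(\epsilon)\le2F(\epsilon/18)+6=O(k/\epsilon)$. \qed

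\end{document}
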